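\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Exact and Asymptotic Optimality of Separation\\ for Broadcasting a Discrete Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when successive refinement followed by broadcast channel coding is optimal for sending a finite-alphabet source to $K$ receivers, at an arbitrary bandwidth ratio. Two problems are considered. In the first, the fidelity criteria are hard, in the sense that all but a vanishing fraction of the reconstructed symbols must be admissible; peak error, list and erasure criteria are of this type. We determine the complete achievable region on Gaussian broadcast channels and on less noisy broadcast channels with positive transition probabilities, and show that separation attains it. In the second, the criterion is the average Hamming distortion, and the channel is degraded and satisfies a regularity condition. We show that at low distortions, separation attains every achievable vector to within the factors $1+2D_j^c$, where $c>0$ is explicit. This determines the limiting shape of the distortion region for a binary source on a binary symmetric broadcast channel. In this binary problem, separation is nevertheless strictly suboptimal whenever both layers are active. The converse proofs extract digital messages from the posterior distributions of the individual source symbols.
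\end{abstract}

\section{Introduction}

The usual way to broadcast a source to receivers of unequal quality is to compress it in layers and to send the layers with a broadcast channel code. This separation architecture is modular, but it can be strictly suboptimal: uncoded transmission does better for certain matched sources and channels \cite{Goblick,GRV}, and hybrid digital-analog schemes do better in many other cases \cite{MP,RFZ,MLK}. The optimal tradeoff among the receivers, known as the source broadcast problem, remains open. It is open even for a binary source on a binary symmetric broadcast channel with mismatched bandwidths.

The main outer bounds descend from the argument of Reznic, Feder and Zamir \cite{RFZ}, who, like Ozarow \cite{Ozarow}, introduced a noisy version of the source as an auxiliary random variable. This argument was extended to many receivers in \cite{TDS}, and to general sources and channels in \cite{KC,YLL,KOP}. The loss of separation was bounded by constants in \cite{TDS,MF}. Steinberg \cite{Steinberg} solved the problem on degraded channels under the additional requirement that the transmitter can reproduce the reconstructions. Without this requirement, a reconstruction may depend on the channel noise, and it then need not contain a message that a stronger receiver can decode and remove. We thus ask the following questions:
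\begin{itemize}
\item For which fidelity criteria is separation exactly optimal, at every bandwidth ratio?
\item For the Hamming distortion, does the loss of separation vanish relative to the distortion when the latter is small?
\end{itemize}

We answer the first question for the class of hard criteria, and the second in the affirmative. The following points describe the scope of the results.
\begin{itemize}
\item For hard criteria, Theorem \ref{thm:hard} gives the whole region for any finite source and any number of receivers. The receivers may use different criteria, and the source need not be successively refinable.
\item For the Hamming distortion, Theorem \ref{thm:ham} bounds the loss by a factor that tends to one. In the binary problem, if the weak receiver operates at its Shannon limit $D^*$, then the strong receiver cannot do better than $(1-o(1))D^*$ as $D^*\to0$. The explicit outer bound in \cite{KOP} leaves room for $(D^*)^a$ with a constant $a>1$.
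\item We do not determine the exact Hamming region at a fixed positive distortion. Proposition \ref{prop:strict} shows that in the binary problem it is strictly larger than the separation region.
\end{itemize}

Our auxiliary random variables are produced from channel outputs. The reason that they can serve as messages is the same in both problems: if the posterior distribution of a source symbol is sensitive to the channel noise, then it must sharpen quickly when the channel improves, and it can only sharpen by a bounded amount. The device of adding a few observations to regularize a posterior is due to Montanari \cite{Montanari}, and the differentiation in an erasure probability is that of the area theorem \cite{AKtB}. We also use Han's dual total correlation \cite{Han} and its monotonicity under local processing \cite{CMS}.

The source at time $i$ is written $S[i]$, and a block of length $k$ is written $S^k$. For a block $O$, we write $O[\backslash\ell]$ for the block with position $\ell$ removed. Logarithms are natural, $h$ is the binary entropy function, and $x*y=x(1-y)+y(1-x)$.

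\section{Hard Fidelity Criteria on a Less Noisy Broadcast Channel}
\label{sec:hard}

The source is independent and identically distributed (i.i.d.) on an alphabet $\cS$ of size $q\geq2$, and every letter has positive probability. The transmitter maps $S^k$ to $X^n$. Receiver $j$, $j=1,2,\ldots,K$, observes the output $Y_j^n$ of a memoryless channel $W_j$, and maps it to a reconstruction $\hat S_j^k$ on a finite alphabet $\hat\cS_j$. We assume that $W_1$ has positive capacity, and that the channel is of one of two kinds:
\begin{enumerate}
\item The alphabets are finite, $W_j(y|x)>0$ for all $x,y$ and all $j<K$, and each receiver is less noisy than the preceding one, {\em i.e.}, $I(U;Y_j)\leq I(U;Y_{j+1})$ whenever $U\leftrightarrow X\leftrightarrow(Y_j,Y_{j+1})$.
\item $Y_j$ is the sum of $X$ and a Gaussian noise of variance $N_j$, where $N_1\geq\cdots\geq N_K>0$, and the input satisfies $\Ex\|X^n\|^2\leq nP$.
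\end{enumerate}
Let $\cC$ be the capacity region for $K$ independent messages, of which receiver $j$ decodes the first $j$. For degraded channels, including the Gaussian one, it is well known \cite{EGK} that $\cC$ consists of the nonnegative vectors with
\begin{align}
R_j\leq I(U_j;Y_j|U_{j-1}),\quad j=1,2,\ldots,K,\label{eq:sup}
\end{align}
for some Markov string $U_1\leftrightarrow\cdots\leftrightarrow U_K=X\leftrightarrow(Y_1,\ldots,Y_K)$, where $U_0$ is a constant.

A {\em hard criterion} assigns to each $\hat s\in\hat\cS_j$ a set $B_j(\hat s)\subseteq\cS$ of source letters for which $\hat s$ is admissible, and a cost $d_j(\hat s)\in[0,1]$. The sets $B_j(\hat s)$ are assumed to cover $\cS$. The violation rate and the cost of a reconstruction are, respectively,
\[
\frac1k\sum_{i=1}^k\Pr\{S[i]\notin B_j(\hat S_j[i])\},\qquad \frac1k\sum_{i=1}^k\Ex\, d_j(\hat S_j[i]).
\]
The vector $(D_1,\ldots,D_K)$ is achievable at bandwidth ratio $b$ if for every $\epsilon>0$ there is a code with $n\leq(b+\epsilon)k$, for which receiver $j$ has violation rate at most $\epsilon$ and cost at most $D_j+\epsilon$. Our result on this problem is the following.

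\begin{theorem}
\label{thm:hard}
The vector $(D_1,\ldots,D_K)$ is achievable at bandwidth ratio $b$ if and only if there exist $(R_1,\ldots,R_K)\in\cC$ and random variables $\hat S_1,\ldots,\hat S_K$, jointly distributed with $S$, such that for $j=1,2,\ldots,K$,
\begin{align}
\Pr\{S\in B_j(\hat S_j)\}=1,\qquad \Ex\, d_j(\hat S_j)\leq D_j,\qquad I(S;\hat S_1,\ldots,\hat S_j)\leq b(R_1+\cdots+R_j).\label{eq:hard}
\end{align}
In particular, separation is optimal.
\end{theorem}

For degraded channels this is a single-letter characterization. For the other channels it is a separation theorem whose proof does not require a formula for $\cC$. The two directions are proved in Sections \ref{sec:hardouter} and \ref{sec:hardinner}.

\subsection{Extracting Messages for the Outer Bound}
\label{sec:hardouter}

The main step concerns a single receiver, so we omit its index. It states that a reconstruction can be replaced by an almost equally good one, about which the channel output is almost as informative as the channel input.

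\begin{lemma}
\label{lem:stable}
Fix a hard criterion, a number $\bar b$, and a channel that is either Gaussian or finite with positive transition probabilities. For every $\epsilon>0$ there is an $\eta>0$ with the following property. For any code with $n\leq\bar bk$, violation rate at most $\eta$ and cost at most $D$, there is a random sequence $V^k$ on $\hat\cS$, with $V^k\leftrightarrow X^n\leftrightarrow(S^k,Y^n)$, which has violation rate at most $\epsilon$ and cost at most $D+\epsilon$, and satisfies
\begin{align}
I(V^k;X^n|Y^n)\leq\epsilon k.\label{eq:stable}
\end{align}
\end{lemma}

The proof is given in Appendix \ref{app:stable}. To prove the necessity of (\ref{eq:hard}), fix $\epsilon\in(0,1)$. Take a code with $n\leq(b+\epsilon)k$ and costs at most $D_j+\epsilon$, whose violation rates are at most $\epsilon$ and small enough for Lemma \ref{lem:stable} to apply to receivers $1,\ldots,K-1$. Generate the resulting sequences $V_1^k,\ldots,V_{K-1}^k$ from $X^n$, conditionally independently of each other and of everything else. Let $V_K^k=\hat S_K^k$, write $U_j=(V_1^k,\ldots,V_j^k)$, and define
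\[
R_j\triangleq\frac1nI(V_j^k;Y_j^n|U_{j-1}),\quad j<K,\qquad R_K\triangleq\frac1nI(X^n;Y_K^n|U_{K-1}).
\]
The less noisy order is inherited by the $n$-fold product channels \cite{KM}. Superposition coding with successive decoding on these product channels therefore shows that $(R_1,\ldots,R_K)\in\cC$.

For $j<K$, the conditional independence gives
\begin{align*}
I(V_j^k;X^n|U_{j-1})-nR_j&=H(V_j^k|Y_j^n,U_{j-1})-H(V_j^k|X^n)\leq I(V_j^k;X^n|Y_j^n)\leq\epsilon k,
\end{align*}
and for $j=K$ the left hand side is nonpositive by the data processing inequality. Let $Q$ be an independent uniform time index. Since the source is i.i.d., summing over the layers gives
\[
n(R_1+\cdots+R_j)+K\epsilon k\geq I(U_j;X^n)\geq I(U_j;S^k)\geq kI(S[Q];V_1[Q],\ldots,V_j[Q]).
\]
Moreover, $V_j[Q]$ is inadmissible for $S[Q]$ with probability at most $\epsilon$, and its expected cost is at most $D_j+2\epsilon$. The rate vectors and the joint distributions lie in compact sets, and any limit point as $\epsilon\to0$ satisfies (\ref{eq:hard}).

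\subsection{The Forward Part}
\label{sec:hardinner}

Suppose that (\ref{eq:hard}) holds. The successive refinement theorem \cite{Rimoldi} states that if the first $j$ layers have total rate larger than $I(S;\hat S_1,\ldots,\hat S_j)$ for every $j$, then there are codes whose reconstructions are jointly typical with the source, with probability tending to one. The violation rates then vanish, and the costs tend to $\Ex\, d_j(\hat S_j)$.

Since $W_1$ has positive capacity, $(b+\epsilon)k$ channel uses suffice to deliver layers whose rates per source symbol strictly exceed $bR_1,\ldots,bR_K$. Independent random cyclic shifts make the layer indices uniform and independent, and we fix shifts for which the error probability is small. This completes the proof of Theorem \ref{thm:hard}.

\subsection{Examples: Peak Errors and Erasures}

Let $S$ be uniform on the integers modulo $q$. Two receivers on a Gaussian broadcast channel must each reproduce almost all symbols to within a cyclic distance $\Delta_j$, and all costs are zero. Write $a_j=2\Delta_j+1\leq q$, and assume that $a_2$ divides $a_1$. Every admissible test channel has $I(S;\hat S_j)\geq\log(q/a_j)$. Both bounds are met, with $I(S;\hat S_1,\hat S_2)=I(S;\hat S_2)$, by taking a uniformly placed interval of length $a_1$ that contains $S$, and dividing it into intervals of length $a_2$. Thus the two requirements can be met if and only if, for some $\alpha\in[0,1]$,
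\[
\log\frac q{a_1}\leq\frac b2\log\frac{P+N_1}{\alpha P+N_1},\qquad \log\frac{a_1}{a_2}\leq\frac b2\log\Big(1+\frac{\alpha P}{N_2}\Big).
\]
Hybrid schemes are therefore of no benefit for this peak error problem, although they are useful in the quadratic Gaussian problem.

Next let each receiver output either the correct symbol at cost zero, or an erasure at cost one. For a uniform source and $1\geq D_1\geq\cdots\geq D_K$, nested erasures are optimal in (\ref{eq:hard}), which becomes $(1-D_j)\log q\leq b(R_1+\cdots+R_j)$.

\textbf{Remark:} The positivity assumption cannot be dropped. On binary erasure channels with erasure probabilities $1>e_1>e_2$, uncoded transmission of a uniform bit achieves $D_j=e_j$ at $b=1$. A separation scheme with $D_1=e_1$ has no rate left for a second layer.

\section{Hamming Distortion on a Degraded Broadcast Channel}
\label{sec:ham}

We now let $D_j$ bound the average probability that $\hat S_j[i]\neq S[i]$, with achievability defined as before. The channel has finite alphabets and is degraded, so that $W_j=W_{j+1}Q_j$ for stochastic matrices $Q_j$, and we may assume
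\[
S^k\leftrightarrow X^n\leftrightarrow Y_K^n\leftrightarrow\cdots\leftrightarrow Y_1^n.
\]
We call it {\em regular} if all entries of $W_K,Q_1,\ldots,Q_{K-1}$ are at least some $w>0$, and the rows of $W_1$ are linearly independent. The entries of every $W_j$ are then at least $w$. Binary symmetric channels with distinct crossover probabilities in $(0,\frac12)$ form a regular channel.

For small $D$, the rate distortion function of the source is
\[
R(D)=H(S)-h(D)-D\log(q-1),
\]
and the source is successively refinable \cite{EC}, through a cascade of $q$-ary symmetric backward channels. Separation thus achieves a vector of small distortions $D_1\geq\cdots\geq D_K$ exactly when
\begin{align}
R(D_j)\leq b(R_1+\cdots+R_j),\quad j=1,2,\ldots,K,\quad\text{for some }(R_1,\ldots,R_K)\in\cC.\label{eq:sep}
\end{align}

\begin{theorem}
\label{thm:ham}
Let the channel be regular, and let $c=w^2/(32\pi^2(q+1))$. There is a $D_0>0$, depending only on the source and the channel, such that the following holds for every $b$. If $(D_1,\ldots,D_K)$ is achievable and $D_0\geq D_1\geq\cdots\geq D_K$, then separation achieves, at the same bandwidth ratio, the vector with components
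\[
D_j^+\triangleq(1+2D_j^c)D_j,\quad j<K,\qquad D_K^+\triangleq D_K.
\]
\end{theorem}

The constants $c$ and $D_0$ given by the proof are very small, and the theorem should be read as an asymptotic statement. Lemma \ref{lem:stable} is too coarse to prove it, because the rate lost must now be small compared with $h(D_j)$. We shall instead use an exact identity for two adjacent receivers, and bound one of its terms.

\subsection{An Identity for Two Adjacent Receivers}

Fix a code and an index $j<K$, and write $Y=Y_j$ and $Z=Y_{j+1}$, with disjoint alphabets. For $t\in[0,1]$, form the block $O_t$ by setting $O_t[\ell]=Z[\ell]$ with probability $t$ and $O_t[\ell]=Y[\ell]$ otherwise, independently for each $\ell$. Define
\[
I_Y(t)\triangleq\sum_{\ell=1}^nI(X[\ell];Y[\ell]\,|\,O_t[\backslash\ell]),\qquad I_Z(t)\triangleq\sum_{\ell=1}^nI(X[\ell];Z[\ell]\,|\,O_t[\backslash\ell]),
\]
and the dual total correlation
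\[
\Gamma(t)\triangleq H(O_t)-\sum_{\ell=1}^nH(O_t[\ell]\,|\,O_t[\backslash\ell]).
\]

\begin{lemma}
\label{lem:id}
Let $\mu\geq1$, and let $T$ have the density $\mu/(1+(\mu-1)t)^2$ on $[0,1]$. Then
\begin{align}
\mu I(X^n;Y^n)-I(X^n;Z^n)=\Ex\big[\mu I_Y(T)-I_Z(T)+(\mu-1)\Gamma(T)\big].\label{eq:id}
\end{align}
\end{lemma}

\begin{proof}
Let $J(t)=I(X^n;O_t)$. It is an average over $n$ independent selections, and differentiating in each selection probability gives $J'=I_Z-I_Y$. Since the channel from $X^n$ to $O_t$ is memoryless, we also have $J=\Gamma+(1-t)I_Y+tI_Z$. Consequently
\[
\frac{d}{dt}\,\frac{J(t)}{1+(\mu-1)t}=\frac{I_Z(t)-\mu I_Y(t)-(\mu-1)\Gamma(t)}{(1+(\mu-1)t)^2}.
\]
Integrating over $[0,1]$ and multiplying by $-\mu$ gives (\ref{eq:id}).
\end{proof}

The last term in (\ref{eq:id}) takes the place of the rate of the message decoded by the weaker receiver. The next lemma, proved in Appendix \ref{app:dtc}, shows that it is nearly as large as that rate would have to be, whether or not the code contains such a message.

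\begin{lemma}
\label{lem:dtc}
Fix $\bar\mu\geq1$. For all sufficiently small $D>0$, uniformly over all codes and all $\mu\in[1,\bar\mu]$, if $S^k$ can be reconstructed from $Y^n$ with Hamming distortion at most $D$, then
\[
\Ex\,\Gamma(T)\geq kR\big((1+2D^c)D\big).
\]
\end{lemma}

\subsection{Combining the Layers in the Outer Bound}

We first note that there is a finite $\bar\mu\geq1$ such that
\begin{align}
I(X;Y_K)\leq\bar\mu I(X;Y_1)\quad\text{for every input distribution }p.\label{eq:mubar}
\end{align}
Indeed, let $\mathbf 1_x$ be the point mass at $x$. The divergence between $W_j(\cdot|x)$ and $pW_j$ lies between $\frac12$ and $\frac1w$ times $\|(\mathbf 1_x-p)W_j\|_2^2$. Since the rows of $W_1$ are linearly independent, $W_K=W_1M$ for some matrix $M$, and (\ref{eq:mubar}) follows.

Consider a code whose distortions are at most $D_1\geq\cdots\geq D_K>0$, with $D_1$ small enough for Lemma \ref{lem:dtc}. Write $G_j=kR(D_j^+)$, $G_0=0$ and $J_j=I(X^n;Y_j^n)$. Fano's inequality gives $G_j\leq J_j$. We claim that for all weights $\nu_1\geq\cdots\geq\nu_K\geq\nu_{K+1}=0$,
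\begin{align}
\sum_{j=1}^K(\nu_j-\nu_{j+1})G_j\leq n\sigma(\nu),\qquad\text{where }\sigma(\nu)\triangleq\max_{(R_1,\ldots,R_K)\in\cC}\sum_{j=1}^K\nu_jR_j.\label{eq:weighted}
\end{align}

Suppose first that $\nu_m$ is the last positive weight, and that $\nu_j/\nu_{j+1}\leq\bar\mu$ for all $j<m$. For each $j<m$, independently draw the variable $T$ with $\mu=\nu_j/\nu_{j+1}$, and let $O^{(j)}$ be the corresponding mixture of $Y_j^n$ and $Y_{j+1}^n$. Let $\ell$ be an independent uniform position, let $(X,Y_1,\ldots,Y_K)$ be the channel symbols at this position, and define
\[
U_j=\big(\ell,O^{(1)}[\backslash\ell],\ldots,O^{(j)}[\backslash\ell]\big),\quad 1\leq j<m,\qquad U_m=\cdots=U_K=X.
\]
These variables form a Markov string as in (\ref{eq:sup}). At each position, the symbols of $O^{(1)},\ldots,O^{(j-1)}$ are degraded versions of the symbol of $O^{(j)}$. Hence the conditional distribution of $X$ given $U_j$ depends only on $(\ell,O^{(j)}[\backslash\ell])$, and it is not changed by also revealing $T$. Multiplying (\ref{eq:id}) by $\nu_{j+1}$ and applying Lemma \ref{lem:dtc}, we obtain for $j<m$
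\[
(\nu_j-\nu_{j+1})G_j\leq\nu_jJ_j-\nu_{j+1}J_{j+1}-n\nu_jI(X;Y_j|U_j)+n\nu_{j+1}I(X;Y_{j+1}|U_j).
\]
We add these inequalities and $\nu_mG_m\leq\nu_mJ_m$, and use $J_1\leq nI(X;Y_1)$. The result is
\[
\sum_{j=1}^m(\nu_j-\nu_{j+1})G_j\leq n\sum_{j=1}^m\nu_jI(U_j;Y_j|U_{j-1})\leq n\sigma(\nu).
\]

For general weights, we use induction on the number of indices $j$ with $\nu_j>\bar\mu\nu_{j+1}>0$. Given such an index, let
\[
a=\bar\mu\nu_{j+1}/\nu_j,\qquad\nu^\circ=(\nu_1,\ldots,\nu_j,0,\ldots,0),\qquad\nu'=\nu-(1-a)\nu^\circ.
\]
Both $\nu^\circ$ and $\nu'$ are nonincreasing and have fewer such indices. For any rate vector in (\ref{eq:sup}), degradedness and (\ref{eq:mubar}) give
\[
\sum_{i>j}\nu_iR_i\leq\nu_{j+1}I(X;Y_K|U_j)\leq a\nu_jI(X;Y_j|U_j).
\]
Replacing $U_j$ by $X$ therefore shows that $\sigma(\nu')\leq a\sigma(\nu^\circ)$. The left hand side of (\ref{eq:weighted}) is linear in $\nu$, so it is at most $n\sigma(\nu')+n(1-a)\sigma(\nu^\circ)\leq n\sigma(\nu^\circ)\leq n\sigma(\nu)$. This proves the claim.

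The differences $\nu_j-\nu_{j+1}$ are arbitrary nonnegative numbers, and $\cC$ is convex and compact. By the separating hyperplane theorem, some vector in $\cC$ satisfies $G_j\leq n(R_1+\cdots+R_j)$ for all $j$. We apply this to codes with distortions at most $D_j+\epsilon$ and $n\leq(b+\epsilon)k$, and let $\epsilon\to0$. This gives (\ref{eq:sep}) for $(D_1^+,\ldots,D_K^+)$, and Theorem \ref{thm:ham} is proved.

\subsection{An Example: A Binary Source on a Binary Symmetric Broadcast Channel}

Let $S$ be a uniform bit, and let two receivers have crossover probabilities $\frac12>\delta_1>\delta_2>0$ and capacities $C_1<C_2$. For $b<\log2/C_1$, define the Shannon limit $D^*$ of the weak receiver by $R(D^*)=bC_1$. Let $F:[0,C_1]\to[0,C_2]$ be given by
\[
F\big(h(\beta*\delta_1)-h(\delta_1)\big)=h(\beta*\delta_2)-h(\delta_2),\quad 0\leq\beta\leq\tfrac12.
\]
This function is concave by Mrs.\ Gerber's lemma \cite{WZ}. Its slope at zero is $\mu_0=g(\delta_2)/g(\delta_1)>1$, where $g(x)=(1-2x)\log\frac{1-x}x$. Separation achieves $D_2\leq D_1\leq\frac12$ if and only if
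\begin{align}
D_1\geq D^*,\qquad h(D_1)-h(D_2)\leq bF\Big(\frac{h(D_1)-h(D^*)}b\Big).\label{eq:binsep}
\end{align}
The next corollary shows that the true region, measured in units of $D^*$, converges to a polygon.

\begin{corollary}
\label{cor:poly}
Fix $x_1>0$ and $x_2\geq0$, and let $b$ increase to $\log2/C_1$. The pair $(x_1D^*,x_2D^*)$ is eventually achievable if
\[
x_1>1\quad\text{and}\quad(\mu_0-1)x_1+x_2>\mu_0,
\]
and it is eventually not achievable if either inequality is strictly reversed.
\end{corollary}

\begin{proof}
The cases $x_1<1$ and $x_2\geq x_1$ follow from the point-to-point theorem. Otherwise, divide the second inequality in (\ref{eq:binsep}) by $h(D^*)$. Since $h(xD^*)/h(D^*)\to x$ and $F(u)/u\to\mu_0$ as $u\to0$, its two sides tend to $x_1-x_2$ and $\mu_0(x_1-1)$. The limits are the same when $D_1$ is replaced by $D_1^+$, so the converse follows from Theorem \ref{thm:ham}.
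\end{proof}

\textbf{Remark:} The explicit outer bound for this problem in \cite{KOP} (see also \cite{KC,YLL}) can be written as
\[
h(r*D_2)-h(D_2)\leq bF\Big(\frac{h(r*D_1)-h(D^*)}b\Big),\quad0\leq r\leq\tfrac12.
\]
Take $D_1=D^*$ and $D_2=(D^*)^a$ with $1<a<C_2/C_1$, and write $u=h(r*D_1)-h(D_1)$. By concavity, the right hand side is at least $uC_2/C_1$, and the left hand side is at most $u\,g(D_2)/g(D_1)=(a+o(1))u$. The bound thus admits this pair for small $D^*$. On the scale of Corollary \ref{cor:poly}, it yields only the trivial constraint $x_1\geq1$.

Finally, the factor in Theorem \ref{thm:ham} cannot be replaced by one. The following result is proved in Appendix \ref{app:strict}.

\begin{prop}
\label{prop:strict}
If $0<D_2<D_1<\frac12$ and the pair satisfies (\ref{eq:binsep}), then $(D_1-\zeta,D_2)$ is achievable for some $\zeta>0$.
\end{prop}

\section{Conclusion}

We characterized the achievable region of the source broadcast problem for hard fidelity criteria, on Gaussian channels and on positive less noisy channels, and found that separation is optimal. For the Hamming distortion on regular degraded channels, its relative loss vanishes at low distortion, although the loss can be strictly positive. Both converses rest on a comparison between the sensitivity of a posterior to the noise and its improvement on a better channel. The exact Hamming region, the best exponent $c$, and hard criteria on channels with zero transition probabilities remain open.

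\begin{appendices}

\section{Proof of Lemma \ref{lem:stable}}
\label{app:stable}

We first construct improved observations $O_t$, $0\leq t\leq1$, with $S^k\leftrightarrow X^n\leftrightarrow O_t\leftrightarrow Y^n$; they differ from those of Section \ref{sec:ham}. For $\tau\in(0,1)$, define
\[
\Lambda_{i,s}(O_t)\triangleq\log\big(\tau+\Pr\{S[i]=s\,|\,O_t\}\big).
\]
We shall show that for a constant $\kappa$ depending only on the channel and the power constraint,
\begin{align}
I(X^n;O_t|Y^n)\leq\kappa nt,\qquad\Ex\,\Var\big(\Lambda_{i,s}(O_t)\,|\,X^n\big)\leq-\kappa\frac d{dt}\Ex\,\Lambda_{i,s}(O_t).\label{eq:poincare}
\end{align}

For a finite channel with entries at least $w>0$, let $\tilde Y^n$ be a second output, conditionally independent of $Y^n$ given $X^n$. Let $O_t[\ell]=(Y[\ell],\tilde Y[\ell])$ with probability $t$ and $O_t[\ell]=Y[\ell]$ otherwise, independently for each $\ell$. The first inequality in (\ref{eq:poincare}) then holds with the logarithm of the output alphabet size.

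For the second, fix $\ell$ and condition on $O_t[\backslash\ell]$. Let $a(y)$ and $a(y,y')$ be the values of $e^{\Lambda_{i,s}}$ when $O_t[\ell]$ is $y$ and $(y,y')$, respectively. Let $u(y,y')=\log(a(y,y')/a(y))$ and $u^*=\max|u|$. By Bayes' rule, $e^u\geq w$ and $\Ex[e^u|Y[\ell]]=1$. Each pair $(y,y')$ has probability at least $w^2$. The expected decrease of $\Lambda_{i,s}$ caused by the second output is therefore
\[
-\Ex\,u=\Ex[e^u-1-u]\geq\frac w2\Ex\,u^2\geq\frac{w^3}2(u^*)^2.
\]
Summing these decreases over $\ell$ and averaging gives $-\frac d{dt}\Ex\,\Lambda_{i,s}(O_t)$. On the other hand, $a(y,y')=a(y',y)$, so $|\log a(y)-\log a(y')|\leq2u^*$. All values of $\Lambda_{i,s}$ thus lie in an interval of length $4u^*$, and its variance given $(X^n,O_t[\backslash\ell])$ is at most $4(u^*)^2$. Given $X^n$, the symbols of $O_t$ are independent. The Efron--Stein inequality \cite{BLM}, which bounds the variance by the sum of the expected variances in the individual coordinates, now gives (\ref{eq:poincare}) with the constant $8/w^3$.

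For a Gaussian channel with noise variance $1/\gamma$, let $\Omega_r=rX^n+\mathsf B_r$, where $\mathsf B$ is an independent standard Brownian motion in $\mathbb R^n$. Identify $Y^n$ with $\Omega_\gamma/\gamma$, and set $O_t=\Omega_{\gamma+t}$. Then $I(X^n;O_t|Y^n)\leq ntP/2$. Since $X^n$ takes finitely many values, $m_r=\Pr\{S[i]=s|\Omega_r\}$ is a smooth function of $\Omega_r$ with bounded gradient. It is a martingale with quadratic variation $\|\nabla m_r\|^2dr$, and It\^o's formula gives $\frac d{dt}\Ex\,\Lambda_{i,s}=-\frac12\Ex\|\nabla\Lambda_{i,s}\|^2$. The Gaussian Poincar\'e inequality \cite{BLM} gives $\Ex\,\Var(\Lambda_{i,s}|X^n)\leq(\gamma+t)\Ex\|\nabla\Lambda_{i,s}\|^2$. This proves (\ref{eq:poincare}) in the Gaussian case.

Next choose $\theta\in(0,1]$ with $\kappa\bar b\theta\leq\epsilon/2$, and let $\tau=e^{-2M}$ for a large $M$. Since $-2M\leq\Lambda_{i,s}\leq1$, integrating (\ref{eq:poincare}) shows that for some $t\leq\theta$,
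\[
\frac1k\sum_{i,s}\Ex\,\Var\big(\Lambda_{i,s}(O_t)\,|\,X^n\big)\leq\frac{\kappa q(2M+1)}\theta.
\]
Write $O=O_t$, and let $O'$ be a copy of $O$ generated independently from $X^n$. For a threshold $\lambda$, define the lists $A_i(O)=\{s:\Lambda_{i,s}(O)>\lambda\}$. If $\lambda$ is uniform on $[1-2M,-M]$, it separates two given numbers with probability at most their distance divided by $M-1$. By the Cauchy--Schwarz inequality, some $\lambda$ in this interval therefore satisfies
\begin{align}
\frac1k\sum_{i=1}^k\Pr\{A_i(O)\neq A_i(O')\}\leq\xi\triangleq\frac q{M-1}\sqrt{\frac{2\kappa(2M+1)}\theta}.\label{eq:lists}
\end{align}
Every letter in $A_i(O)$ has posterior probability larger than $\tau$, and every other letter has posterior probability at most $e^{-M}$.

For $A\subseteq\cS$, let $v(A)$ be a letter of least cost among those $\hat s$ with $A\subseteq B(\hat s)$, or an arbitrary letter if there is none. Set $V[i]=v(A_i(O'))$. Its joint distribution with $S[i]$ is that of $v(A_i(O))$, which we compare with the original reconstruction $\hat S[i]$. If $A_i(O)\not\subseteq B(\hat S[i])$, then $\hat S[i]$ is inadmissible with probability at least $\tau$ given $(O,Y^n)$. This event thus has average probability at most $\eta/\tau$. Outside it, $v(A_i(O))$ costs no more than $\hat S[i]$, and is admissible whenever $S[i]\in A_i(O)$. Hence $V^k$ has violation rate at most $\eta/\tau+qe^{-M}$ and cost at most $D+\eta/\tau$.

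Finally, for $\xi\leq\frac12$, (\ref{eq:lists}) and Fano's inequality give
\[
I(V^k;X^n|Y^n)\leq I(V^k;O|Y^n)+H(V^k|O)\leq I(X^n;O|Y^n)+k\big(h(\xi)+\xi\log|\hat\cS|\big).
\]
The first term on the right is at most $\epsilon k/2$, and $\xi\to0$ as $M\to\infty$. The lemma follows by choosing first $M$ large and then $\eta$ small, both independently of the code.\qed

\section{Proof of Lemma \ref{lem:dtc}}
\label{app:dtc}

We need two properties of $\Gamma$. First, it is nondecreasing in $t$. To see this, write
\[
\Gamma(t)=\sum_{\ell<n}I\big(O_t[\ell];O_t[\ell+1],\ldots,O_t[n]\,\big|\,O_t[1],\ldots,O_t[\ell-1]\big).
\]
Passing the last symbol through a channel cannot increase this sum, and by the symmetry of the definition the same holds for every symbol. For $t'<t$, the block $O_{t'}$ is obtained in distribution by passing each $Z$-symbol of $O_t$ through $Q_j$ with probability $1-t'/t$.

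Second, if $V[1],\ldots,V[k]$ are generated from $O_t$ conditionally independently, then
\begin{align}
\Gamma(t)&\geq I(V^k;O_t)-\sum_\ell I(V^k;O_t[\ell]\,|\,O_t[\backslash\ell])\nonumber\\
&\geq\sum_iI(V[i];S[i])-\sum_{i,\ell}I(V[i];O_t[\ell]\,|\,O_t[\backslash\ell]).\label{eq:dtc}
\end{align}
The first inequality is equivalent to $H(O_t|V^k)\geq\sum_\ell H(O_t[\ell]\,|\,O_t[\backslash\ell],V^k)$. The second uses the independence of the source symbols and the identity $H(V^k|O_t)=\sum_iH(V[i]|O_t)$.

We choose $V[i]$ to be a decision that is erased when it is in doubt. Let $m=(m_s)$ be the posterior distribution of $S[i]$ given $O_t$. Let $\theta_s=2\pi\min\{(m_s-\frac12)^+,\frac14\}$; at most one of these angles is nonzero. Set
\[
\Pr\{V[i]=s\,|\,O_t\}=\sin^2\theta_s,\qquad\Pr\{V[i]=\mathsf e\,|\,O_t\}=\cos^2\Big(\sum_s\theta_s\Big).
\]
Both sums in (\ref{eq:dtc}) will be bounded through one potential. Let $\varphi$ be the function on $[0,1]$ that is symmetric about $\frac12$ and equals $u-2((u-\frac14)^+)^2$ for $u\leq\frac12$. It is concave and continuously differentiable, with $\varphi''=-4$ on $(\frac14,\frac34)$. Define
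\[
\psi(m)=\frac12\sum_s\varphi(m_s),\qquad x=1-\max_sm_s.
\]
Since $\varphi(u)\leq\min\{u,1-u\}$, we have $0\leq\psi(m)\leq x$. If $x\leq\frac12$, the subadditivity of $\varphi$ gives $\psi(m)\geq\varphi(x)$. If $x\geq\frac12$, then $\psi(m)\geq\frac38$, because $\varphi(u)\geq\frac34u$ on $[0,\frac12]$. Let $\Psi(t)$ be the average of $\Ex\,\psi(m)$ over $i$, and let $\Phi(t)=D-\Psi(t)$. Since $x$ is the least conditional error probability, the hypothesis gives
\begin{align}
\Phi(0)\geq0,\qquad\Phi(1)\leq D.\label{eq:ends}
\end{align}

Consider the first sum in (\ref{eq:dtc}). Let $L=-R'(D)=\log\frac{(1-D)(q-1)}D$ and $c_0=-\log(1-D)$, so that $R(D)=H(S)-c_0-LD$. Assume that $D$ is small enough that $L\geq8\log q$. Define a backward channel by $\rho(s|v)=e^{-c_0-L\mathbf 1\{s\neq v\}}$ for $v\in\cS$, and $\rho(s|\mathsf e)=1/q$. If $p_{\mathsf e}$ is the conditional probability of an erasure, then
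\[
\Ex\big[-\log\rho(S[i]|V[i])\,\big|\,O_t\big]\leq c_0+Lx-p_{\mathsf e}(Lx-\log q)\leq c_0+L\psi(m).
\]
The last step is checked in three cases. For $x\leq\frac14$, we have $p_{\mathsf e}=0$ and $\varphi(x)=x$. For $\frac14\leq x\leq\frac12$, we have $p_{\mathsf e}=\sin^2(2\pi(x-\frac14))\geq16(x-\frac14)^2$ and $Lx-\log q\geq L/8$. For $x\geq\frac12$, we have $p_{\mathsf e}=1$ and $\log q\leq L/8$. Since $H(S[i]|V[i])\leq-\Ex\log\rho(S[i]|V[i])$, it follows that
\begin{align}
\sum_iI(V[i];S[i])\geq k\big(R(D)+L\Phi(t)\big).\label{eq:gain}
\end{align}

For the second sum, fix $i$ and $\ell$, and condition on $O_t[\backslash\ell]=o$. Let $m(y)$ and $m(z)$ be the posteriors when $O_t[\ell]$ is $y$ and $z$, respectively. Degradedness gives $m(y)=\sum_zp(z|y,o)m(z)$, and regularity gives $p(z|y,o)\geq w^2$. Let $\Delta_s$ be the length of the intersection of $[\min_zm_s(z),\max_zm_s(z)]$ with $[\frac14,\frac34]$.

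The tangent of $\varphi$ at $m_s(y)$ exceeds $\varphi$ at a point $u$ by at least $2\lambda^2$, where $\lambda$ is the length of the part of $[\frac14,\frac34]$ between $m_s(y)$ and $u$. For the two extreme values of $m_s(z)$, these lengths add up to $\Delta_s$. Thus for every $y$,
\begin{align}
\psi(m(y))-\sum_zp(z|y,o)\psi(m(z))\geq\frac{w^2}2\sum_s\Delta_s^2.\label{eq:drop}
\end{align}
The expectation of the left hand side, summed over $i$ and $\ell$, equals $k\Phi'(t)$.

Now let $f_v$ be the square root of $\Pr\{V[i]=v|O_t\}$, viewed as a function of $O_t[\ell]$. If its maximum $\bar f_v$ is positive, then the inequality $\log u\leq u-1$, used twice, gives
\[
\Ex\Big[f_v^2\log\frac{f_v^2}{\Ex f_v^2}\Big]\leq\Ex\Big[f_v^2\log\frac{f_v^2}{\bar f_v^2}-f_v^2+\bar f_v^2\Big]\leq\Ex\frac{(f_v^2-\bar f_v^2)^2}{\bar f_v^2}\leq4(\max f_v-\min f_v)^2.
\]
The range of $f_s$ has length at most $2\pi\Delta_s$, and that of $f_{\mathsf e}$ has length at most $2\pi\sum_s\Delta_s$. Summing over $v$, we obtain
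\[
I(V[i];O_t[\ell]\,|\,O_t[\backslash\ell]=o)\leq16\pi^2(q+1)\sum_s\Delta_s^2.
\]
By (\ref{eq:drop}) and the definition of $c$, the second sum in (\ref{eq:dtc}) is at most $k\Phi'(t)/c$. Together with (\ref{eq:gain}), this gives
\begin{align}
\Gamma(t)\geq k\Big(R(D)+L\Phi(t)-\frac1c\Phi'(t)\Big).\label{eq:ode}
\end{align}

Let $T'$ have a density proportional to $e^{-cLt}$ on $[0,1]$. If $D$ is small enough that $cL\geq2\bar\mu$, then the ratio of this density to that of $T$ is decreasing, so $T'$ is stochastically smaller than $T$. The monotonicity of $\Gamma$, (\ref{eq:ode}) and (\ref{eq:ends}) now give
\[
\frac1k\Ex\,\Gamma(T)\geq\frac1k\Ex\,\Gamma(T')\geq R(D)+L\,\frac{\Phi(0)-e^{-cL}\Phi(1)}{1-e^{-cL}}\geq R(D)-\frac{LD}{e^{cL}-1}.
\]
As $D\to0$, the last fraction is at most $(1+o(1))LD^{1+c}$, whereas
\[
R(D)-R\big((1+2D^c)D\big)=(2+o(1))LD^{1+c}.
\]
This proves the lemma.\qed

\section{Proof of Proposition \ref{prop:strict}}
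\label{app:strict}

We correlate the refinement source codebook with the satellite channel codebook, without changing the distribution of either one. This is a form of hybrid coding \cite{MLK}; threshold functions were used for graceful degradation in \cite{RP}.

By (\ref{eq:binsep}), there is a $\beta\in(0,\frac12)$ such that
\begin{align}
R(D_1)=b\big(\log2-h(\beta*\delta_1)\big),\qquad h(D_1)-h(D_2)\leq b\big(h(\beta*\delta_2)-h(\delta_2)\big).\label{eq:rates}
\end{align}
Define $r\in(0,\frac12)$ by $r*D_2=D_1$. Let $V^N$ be i.i.d.\ Bernoulli$(\beta)$, and let $\mathcal O$ be the event that the weak channel turns $V^N$ into the all-one word. Given $\mathcal O$, the bits of $V^N$ are i.i.d.\ with parameter $\beta'=\beta(1-\delta_1)/(\beta*\delta_1)>\beta$. Fix $N\geq b$ so large that the event $\{\sum_\ell V[\ell]>N(\beta+\beta')/2\}$ has probability at most $r$, but conditional probability larger than $\frac12$ given $\mathcal O$. We can then generate from $V^N$ a Bernoulli$(r)$ bit $E$ that equals one on this event, and hence
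\[
p_1\triangleq\Pr\{E=1\,|\,\mathcal O\}>\tfrac12.
\]

Take $n=\lfloor(b+\epsilon)k\rfloor$, and let the indices $m_1$ and $m_2$ have rates per source symbol slightly above $R(D_1)$ and $h(D_1)-h(D_2)$. For each $m_1$, draw independent uniform words $A^k(m_1)$ and $C^n(m_1)$. Independently for each pair $(m_1,m_2)$, draw an i.i.d.\ Bernoulli$(r)$ word $E^k(m_1,m_2)$ and an i.i.d.\ Bernoulli$(\beta)$ word $V^n(m_1,m_2)$. For $i\leq\lfloor bk/N\rfloor$, the bit $E[i]$ is coupled as above with the $i$-th block of length $N$ in $V^n$; all other symbols are independent.

Consider first an idealized system, in which $(m_1,m_2)$ is uniform and independent of the codebooks, and
\[
S^k=A^k(m_1)\oplus E^k(m_1,m_2)\oplus\Xi^k,\qquad X^n=C^n(m_1)\oplus V^n(m_1,m_2),
\]
where $\Xi^k$ is independent i.i.d.\ Bernoulli$(D_2)$. The channel codebook is an ordinary random superposition codebook. By (\ref{eq:rates}), receiver 1 decodes $m_1$ and receiver 2 decodes both indices, with probability tending to one. Receiver 2 outputs $A^k\oplus E^k$, and its distortion tends to $D_2$. Receiver 1 outputs $A^k$, except that it inverts each coupled bit whose block in $Y_1^n\oplus C^n$ is all ones. Its distortion tends to $D_1-\zeta$, where
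\[
\zeta=\frac bN(\beta*\delta_1)^N(2p_1-1)(1-2D_2)>0
\]
does not depend on $\epsilon$.

The actual transmitter draws $(m_1,m_2)$ from its conditional distribution given $S^k$ and the codebooks in the idealized system; this is the likelihood encoder of \cite{SCP}. The soft covering lemma for superposition codebooks \cite{Cuff} states that when the two rates exceed $I(S;A)$ and $I(S;E|A)$, the expected total variation between the idealized source distribution and the i.i.d.\ distribution tends to zero. Here $I(S;A)=R(D_1)$ and $I(S;E|A)=h(D_1)-h(D_2)$, so the actual system has the same limiting distortions. Its distortion pair is an average of the pairs of deterministic codes, and time sharing among these codes removes the randomization.\qed

\end{appendices}

\end{document}
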